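# Non-Fermi liquid criticality in the extended Anderson model at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Anderson–Yuval gas of an extended Anderson model, with screening channels and transverse exchange, is analyzed without assuming the unitarity limit in any channel. A parity argument shows that a critical exchange exists for all values of the other couplings. At this point there is a local moment, a valence jump, or a spin correlation that decays more slowly than any power. At a nonmagnetic valence jump $\Delta$, the spin correlation has the exact exponent $\eta=g_c\Delta^2$ whenever $\eta\le1$, where $g_c$ is the charge coupling. The magnetization then has exponent $\eta/(2-\eta)$. The proofs use no small parameter.

## I. INTRODUCTION

An Anderson impurity in a metal is normally screened, and its spin correlation $M(\tau)$ decays as $\tau^{-2}$ in imaginary time. Haldane added screening channels, which feel the impurity charge but do not hybridize with it [1]. Numerical and strong-coupling studies indicated that this extended model has a mixed-valence critical point that is not a Fermi liquid [2,3]. Zhang, Su and Yu solved it at a Toulouse point and found $M(\tau)\sim\tau^{-1/4}$ [4].

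Liu, Su and Yu (LSY) [5] recovered this result from the Anderson–Yuval (AY) expansion [6]. They also proposed an exponent for small departures from the Toulouse point in the screening channels. Their mapping needs the phase shift of the hybridizing channel to be exactly $\delta=\pi$, where one impurity state decouples. It also needs two renormalized levels to be degenerate, which they could not establish. They left the stability of the critical point open.

Several other lines of work bear on this problem.

- When a level decouples, the expected exponent is the square of the displaced charge [7]. This rule has been used in scaling and numerical studies of level crossings in quantum dots [8].
- The idea that a change of discrete quantum number forces a singular point in the space of impurity couplings appears, for other models, in Ref. [9].
- For the inverse-square Ising chain, rigorous results cover the Thouless bound on the order parameter [10] and its saturation [11]. They use ferromagnetic correlation inequalities, which are unavailable for the frustrating sign of exchange needed here.
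- Multiscale operator analysis of spin-boson models, as in Ref. [12], assumes weak coupling.

Here we remove the condition $\delta=\pi$ altogether. We prove that a critical point exists for every $\delta$, every screening strength and every level position. We then prove the displaced-charge law when no level decouples, throughout the range in which it gives a divergent susceptibility. The results also apply to the gas studied by Si and Kotliar [13], as explained in Sec. V.

Section II defines the model and states the theorem. Section III locates the critical point and reduces its low-energy spectrum to two levels. Section IV derives the correlation functions, and Sec. V contains concluding remarks.

## II. THE MODEL AND THE BASIC STRATEGY

The model of Refs. [4,5] is

$$
H_T=H_{\rm band}+\epsilon_d n+\sum_\sigma\Big[t(c^\dagger_\sigma d_\sigma+{\rm h.c.})+V_0c^\dagger_\sigma c_\sigma(n_\sigma-\tfrac12)+V_\perp c^\dagger_\sigma c_{\bar\sigma}d^\dagger_{\bar\sigma}d_\sigma+\sum_lV_lc^\dagger_{l\sigma}c_{l\sigma}(n-\tfrac12)\Big], \tag{1}
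$$

with double occupancy excluded. Let $\delta$ and $\delta_l$ be the phase shifts due to $V_0$ and $V_l$, in the convention of LSY, and put $g=2\sum_l(\delta_l/\pi)^2$.

The AY expansion is a gas of logarithmically interacting events. LSY found the interaction exponent $(1-\delta/\pi)^2+g$ between hybridization events of equal spin, and $g$ between events of opposite spin. These are scalar products of the charges $(\sqrt{g_c},\pm\sqrt{g_s})$ of the two occupied states, where

$$
g_s=\tfrac12(1-\delta/\pi)^2,\qquad g_c=g+g_s . \tag{2}
$$

A spin flip carries the difference of the two charges.

We study the Hamiltonian that generates this gas with a definite cutoff, taken as the unit of energy:

$$
H=\epsilon_\alpha n_\alpha+\epsilon_\beta n_\beta-\sqrt2\,t\,(|0\rangle\langle\alpha|+{\rm h.c.})+\sum_{a=c,s}\int_0^1 d\omega\,\omega\Big(b_{a\omega}-\frac{q_a}{\sqrt\omega}\Big)^{\!\dagger}\Big(b_{a\omega}-\frac{q_a}{\sqrt\omega}\Big). \tag{3}
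$$

Here $|\alpha\rangle,|\beta\rangle=(|\!\uparrow\rangle\pm|\!\downarrow\rangle)/\sqrt2$ and $\epsilon_{\alpha,\beta}=\epsilon_d\mp J$, with $J\propto V_\perp$. The charge and spin baths couple to

$$
q_c\equiv q=\sqrt{g_c}\,(n-\nu),\qquad q_s=\sqrt{g_s}\,S,\qquad S=n_\uparrow-n_\downarrow=|\alpha\rangle\langle\beta|+{\rm h.c.}
$$

We assume $t>0$ and $g_c>0$. The case treated by LSY is $g_s=0$, where the spin bath is omitted. The passage from (1) to the gas is the usual long-time approximation. Everything proved below concerns (3).

The reference valence $\nu$ does not affect ground-state energies. Changing it is a unitary shift of the modes above any small frequency $\omega_0$, and the modes below contribute $O(\omega_0)$.

Let $E(h)$ be the ground-state energy of $H-hS$, and let $E=E(0)$. The magnetization is $m(h)=-\partial_hE(h)$, and $m=m(0^+)$ is the spontaneous moment. Let $n_+\ge n_-$ be the two one-sided derivatives of $E$ with respect to $\epsilon_d$, and set

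$$
\Delta=n_+-n_-,\qquad \eta=g_c\Delta^2,\qquad k=\tfrac12\sqrt\eta . \tag{4}
$$

Except when varying $J$, we choose $\nu=(n_++n_-)/2$.

The correlation function is defined, as in the AY approach, in the middle of a long chain. Let $\Omega$ be $|\!\uparrow\rangle$ times the boson vacuum, and let $\Psi_L$ be $e^{-LH}\Omega$, normalized. Then $M(\tau)$ denotes any limit point, as $L\to\infty$, of

$$
\langle\Psi_L,\,S\,e^{-\tau(H-E)}S\,\Psi_L\rangle . \tag{5}
$$

**Theorem.** *Let $t>0$, $g_c>0$ and $g_s\ge0$ be arbitrary.*

*(a) For every $\epsilon_d$ there is a value $J_c$ at which one of the following holds:*

- *(i) $m>0$;*
- *(ii) $m=0$ and $\Delta>0$;*
- *(iii) $m=\Delta=0$ and $M(\tau)=\tau^{-o(1)}$.*

*(b) At every point of type (ii) with $\eta<2$,*

$$
\tau^{-\eta-o(1)}\le M(\tau)\le\tau^{-\min(\eta,1)+o(1)}\qquad(\tau\to\infty). \tag{6}
$$

*For $\eta\le1$ the exponent is therefore exactly $\eta$, and*

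$$
m(h)=h^{\eta/(2-\eta)+o(1)}\qquad(h\downarrow0). \tag{7}
$$

*In case (iii), Eq. (7) holds with $\eta=0$.*

*(c) For all sufficiently large $\epsilon_d$ there is a point of type (ii), and its valence jump tends to $1$ as $\epsilon_d\to\infty$.*

For $g_s>0$ the occupation $n_\beta$ is not conserved, but the parity $\Pi=(-1)^{n_\beta+N_s}$ is, where $N_s$ counts spin bosons. Large positive and large negative $J$ favor opposite parities, and this forces a crossing. We compare different energy scales through one monotonicity inequality, Lemma 2. Combined with positivity, it shows that each parity has only one low-lying level. The exponent then comes from the orthogonality of the charge clouds of these two levels.

Below, $C$ denotes constants independent of the scale that tends to zero. Operator inequalities are inequalities between expectation values.

## III. PERTURBATION EXPANSION AND REDUCTION TO TWO LEVELS

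### Positivity of the expansion

Use the impurity states $0,\alpha,\beta$, occupation numbers for the spin bath, and oscillator coordinates for the charge bath. Expand $e^{-rH}$ in $t$ and in the spin coupling. Every term has a nonnegative kernel, for either sign of $J$, and the sum is strictly positive within each parity sector. The Perron–Frobenius theory [14] then implies that the energy of $\Psi_L$ tends to $E$.

Each term has a charge history $q(s)$. The charge bath, with free Hamiltonian $H_{\rm free}$, contributes

$$
e^{\Gamma}\,e^{b^\dagger(\xi)}\,e^{-rH_{\rm free}}\,e^{b(\xi')},\qquad \xi(\omega)=\sqrt\omega\int_0^re^{-\omega s}q(s)\,ds . \tag{8}
$$

The time $s$ is measured from one end of the interval for $\xi$, and from the other end for $\xi'$. The exponent is

$$
\Gamma=\iint_{s<s'}W(s'-s)q(s)q(s')-\int q^2,\qquad W(s)=\int_0^1\omega e^{-\omega s}d\omega .
$$

Two integrations by parts turn $\Gamma$ into the logarithmic interaction of the AY gas. The same holds for the spin bath in the $\uparrow,\downarrow$ basis.

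### Removing soft modes

For the modes of one bath below a frequency $\mu$, write

$$
H_{0a}=\int_0^\mu\omega\, b_{a\omega}^\dagger b_{a\omega}\,d\omega,\qquad X_a=\int_0^\mu\sqrt\omega\,(b_{a\omega}+b_{a\omega}^\dagger)\,d\omega .
$$

Let $K_\mu$ be the expectation of $H-E$ in the vacuum of the spin modes below $\mu$. Let $G_{\lambda,\mu}$ be the expectation of $K_\mu$ in the vacuum of the charge modes below $\lambda$, and put $G_\mu=G_{\mu,\mu}$. These are nonnegative operators on the remaining degrees of freedom. Their parity sectors count only the remaining spin bosons. We have

$$
H-E=K_\mu+H_{0s}-q_sX_s,\qquad K_\mu=G_\mu+H_{0c}-qX_c . \tag{9}
$$

Let $f(\mu)$ be the best constant in the first of the inequalities

$$
\pm S\le f(\mu)\Big(1+\frac{H-E}{\mu}\Big),\qquad \pm q\le k+\phi_c(\mu)\Big(1+\frac{H-E}{\mu}\Big). \tag{10}
$$

The variational principle gives $\pm S\le[E-E(h)+H-E]/h$. Taking $h=\sqrt\mu$ shows $\limsup f\le m$, and (10) itself gives $m\le f(\mu)$. Thus $f(\mu)$ decreases to $m$ as $\mu\to0$. The same argument with a shift of $\epsilon_d$ gives the second inequality, with $\phi_c(\mu)\to0$. We write $\phi_s=\sqrt{g_s}\,f$.

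Both inequalities pass to $K$ and $G$ on taking vacuum expectations. If the removed charge modes are instead placed in the coherent state $b_\omega=z/\sqrt\omega$, we obtain

$$
G_{\lambda,\mu}\ge\lambda(2zq-z^2)\qquad\text{for all real }z. \tag{11}
$$

**Lemma 1.** *Let $A\ge0$ and a bounded Hermitian $Q$ act on degrees of freedom other than the modes in $H_0$ and $X$. Suppose that $\pm Q\le k_0+\phi(1+A/\mu)$ with $\phi$ small. Then, with $\varepsilon=C\phi^{1/3}$,*

$$
A+H_0-QX\ge(1-\varepsilon)A-(k_0^2+\varepsilon)\mu .
$$

*If $k_0=0$, the term $(1-\varepsilon)H_0$ may be added on the right.*

*Proof.* Let $P$ project on $A\le\phi^{-2/3}\mu$, and put $Q_0=PQP$. Then $\|Q_0\|\le k_0+2\phi^{1/3}$. We have $\|Xu\|\le2\sqrt\mu\,\|H_0^{1/2}u\|+\mu\|u\|$ and $\|(1-P)u\|\le\phi^{1/3}\|A^{1/2}u\|/\sqrt\mu$. Hence

$$
\pm(Q-Q_0)X\le C\phi^{1/3}(A+H_0+\mu).
$$

Completing the square gives $yH_0-Q_0X\ge-\mu\|Q_0\|^2/y$ for $y>0$. Take $y=1-C\phi^{1/3}$ in general, and $y=\phi^{1/3}$ when $k_0=0$. ∎

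When $m=0$, Eqs. (9) and (10) therefore give, as $\mu\to0$,

$$
H-E\ge(1-o(1))(K_\mu+H_{0s})-o(\mu), \tag{12}
$$

$$
K_\mu\ge(1-o(1))G_\mu-(k^2+o(1))\mu . \tag{13}
$$

The next lemma relates widely separated scales. In it, $A_\mu$ stands for $K_\mu$ if only spin modes are being removed, and for $G_\mu$ if both kinds are. The operator $P_\mu$ projects on the vacuum of the removed modes between $\lambda$ and $\mu$.

**Lemma 2.** *Suppose that $\pm q_a\le\gamma_a(1+2A_\mu/\mu)$ for $\lambda\le\mu\le\mu_0$ and for each bath being removed. Suppose also that $\theta=4\sum_a\gamma_a^2\le\frac12$. Then $v=P_{\mu_0}u$ satisfies*

$$
\langle v,(1-2A_{\mu_0}/\mu_0)v\rangle\ge(\lambda/\mu_0)^\theta\,\langle u,(1-2A_\lambda/\lambda)u\rangle . \tag{14}
$$

*If the right side is positive, the mean energy of $v$ is at most $\theta\mu_0+\lambda/2$.*

*Proof.* Put $v_\mu=P_\mu u$ and $w_{a\mu}=P_\mu b_{a\mu}u$. Decompose $u$ according to its softest boson:

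$$
u=v_\mu+\sum_a\int_\lambda^\mu b^\dagger_{a\omega}w_{a\omega}\,d\omega .
$$

The components are orthogonal. The Hamiltonian connects different components only by creating or annihilating that softest boson. So $N=\|v_\mu\|^2$ and $e=\langle v_\mu,A_\mu v_\mu\rangle$ obey

$$
N'=-\sum_a\|w_a\|^2,\qquad e'=-\sum_a\big[\langle w_a,(A_\mu+\mu)w_a\rangle-2\sqrt\mu\,{\rm Re}\langle w_a,q_av_\mu\rangle\big].
$$

Let $F=\mu N-2e$ and $Y=1+2A_\mu/\mu$. The hypothesis gives $|\langle w,q_av\rangle|\le\gamma_a\|Y^{1/2}w\|\,\|Y^{1/2}v\|$. Therefore

$$
F'=N+\sum_a\big[\mu\langle w_a,Yw_a\rangle-4\sqrt\mu\,{\rm Re}\langle w_a,q_av_\mu\rangle\big]\ge N-\theta\Big(N+\frac{2e}{\mu}\Big)\ge(1-\theta)\frac F\mu .
$$

The last step uses $\theta\le\frac12$ and $e\ge0$. Integration gives (14).

If $F(\lambda)>0$, then $F$ stays positive and $F'\ge(1-2\theta)N$. Since $N$ decreases, $F(\mu_0)\ge(1-2\theta)(\mu_0-\lambda)N(\mu_0)$. This gives the second claim. ∎

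For the spin bath we may take $\gamma_s=\phi_s(\mu_0)$. For the charge bath, consider a unit vector with $x=\langle G_\mu\rangle/\mu$, and put $z=\max\{|\langle q\rangle|-\phi_c(1+x),0\}$. Equations (10) and (11) give $z\le k$ and $x\ge z^2$. The function $z/(1+2z^2)$ increases up to $z^2=\frac12$. For $\eta<2$ we may therefore take $\gamma_c=k/(1+2k^2)+o(1)$. When $m=0$ and both baths are removed, this gives

$$
\theta\to\theta_*=\frac{\eta}{(1+\eta/2)^2}<\frac12\qquad(\mu_0\to0). \tag{15}
$$

**Lemma 3.** *Fix $\mu_0>0$ and $\rho<1$. The spectrum of $G_{\mu_0}$ below $\rho\mu_0$ consists of finitely many levels of finite multiplicity. If $\Phi$ is any strictly positive vector, then*

$$
\langle v,(\rho-G_{\mu_0}/\mu_0)v\rangle\le C\langle\Phi,|v|\rangle^2 . \tag{16}
$$

*The same holds within a sector, in any $L^2$ representation, and with further baths cut off at $\mu_0$.*

*Proof.* The first statement follows by the standard discretization [15]. Replace $\omega$ in the free energy term by a constant on each of many small cells. This changes $G_{\mu_0}$ by an arbitrarily small multiple of $G_{\mu_0}+1$. Only finitely many modes then remain coupled, and they have a discrete spectrum. Every other boson costs at least $\mu_0$.

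Now take $\rho<\rho'<1$. Then $\rho'-G_{\mu_0}/\mu_0\le\sum_j|\Phi_j\rangle\langle\Phi_j|$, with finitely many eigenvectors $\Phi_j$. For each of them,

$$
|\langle\Phi_j,v\rangle|\le B\langle\Phi,|v|\rangle+\big\|(|\Phi_j|-B\Phi)_+\big\|\,\|v\| .
$$

The last norm tends to zero as $B\to\infty$. Its contribution is then absorbed by $(\rho'-\rho)\|v\|^2$. ∎

### The parity crossing

Let $\mu\,x_\pm(\mu)$ be the bottom of the spectrum of $K_\mu$ in the sector $\Pi=\pm$.

**Lemma 4.** *Let $m=0$ throughout a compact interval $I$ of values of $J$. Suppose that $4\phi_s(1)^2\le\frac12$ at both ends. Suppose also that $x_+(1)\ge\frac12$ at one end and $x_-(1)\ge\frac12$ at the other. Then there is $J_c\in I$ at which both $x_+(\mu)$ and $x_-(\mu)$ tend to zero as $\mu\to0$.*

*Proof.* The functions $f(\mu)$ and $x_\pm(\mu)$ are continuous in $J$. By Dini's theorem, $f(\mu)\to0$ uniformly on $I$. Equation (12) then shows that, for small $\lambda$, the two open sets $\{J:x_\pm(\lambda)<\frac12\}$ cover $I$.

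Apply Lemma 2 to the spin bath with $\mu_0=1$. The projection preserves parity, so a parity with $x(1)\ge\frac12$ has $x(\lambda)\ge\frac12$ for all $\lambda$. Each of the two sets therefore misses one end of $I$. Since $I$ is connected, they have a common point $J_\lambda$.

At $J_\lambda$, the second claim of Lemma 2 gives, for small $\mu\ge\lambda$,

$$
x_\pm(\mu)\le4\sup_I\phi_s(\mu)^2+\frac{\lambda}{2\mu}.
$$

Take for $J_c$ a limit point of $J_\lambda$ as $\lambda\to0$. ∎

The end conditions hold for $I=[-J_0,J_0]$ with $J_0$ large. At one end $H-E\ge|J|\,n_\beta/2-C$, and at the other $H-E\ge|J|(1-n_\beta)/2-C$. In each case one parity of $K_1$ has energy at least of order $|J|$. Also $f(1)=O(|J|^{-1/2})$, because $S$ connects the two parities.

### Regular histories

Fix a small $\varepsilon>0$. By (10), there is $\zeta>0$ with $H-E\mp\zeta q\ge-\zeta(k+\varepsilon/2)$. Consider the histories on an interval of length $r$ for which $|\int q\,ds|>(k+\varepsilon)r$. Their contribution to $e^{-r(H-E)}$ is a nonnegative kernel dominated by

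$$
\sum_\pm e^{-\zeta(k+\varepsilon)r}e^{-r(H-E\mp\zeta q)} .
$$

Its norm is thus at most $2e^{-\zeta\varepsilon r/2}$. The same holds for the cutoff Hamiltonians.

Given a small scale $\lambda$, choose an integer $\ell\simeq C_\varepsilon\ln(1/\lambda)$. Call a history *regular* if $|\int q\,ds|\le(k+\varepsilon)r$ on every interval of integer length $r\ge\ell$ that starts at an end where it is joined to another piece. For $C_\varepsilon$ large, irregular histories contribute $O(\lambda^{10})$ in norm.

This also holds for the normalized states $\Psi_L$ with $L$ large. By log-convexity, shortening a chain by $r$ increases its norm by at most $e^{r\bar e}$, where $\bar e=-L^{-1}\ln\|e^{-L(H-E)}\Omega\|$ is small. The same argument covers chains generated by $G_\lambda$ in a sector whose lowest energy is $O(\lambda)$.

Integration by parts in (8) shows that a regular history has

$$
|\xi(\omega)|\le\frac{\kappa(\omega)}{\sqrt\omega},\qquad 
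\kappa(\omega)=\begin{cases}k+2\varepsilon,&\omega<\varepsilon/(C\ell),\\ \sqrt{g_c}+1,&\text{otherwise.}\end{cases} \tag{17}
$$

We shall use

$$
\Lambda=\int_\lambda^1\kappa^2\,\frac{d\omega}{\omega}=\big(k^2+O(\varepsilon)\big)\ln\frac1\lambda . \tag{18}
$$

### One level of each parity

**Lemma 5.** *Let $m=0$, $\eta<2$ and $\rho<\frac12$. For small $\lambda$, each parity sector of $G_\lambda$ has at most one level below $\rho\lambda$, counted with multiplicity.*

*Proof.* Suppose that one sector has a two-dimensional space of real vectors below $\rho\lambda$, for arbitrarily small $\lambda$. Let $w$ be a unit vector in this space, to be chosen below.

*Step 1: a basis in which the charge bath is also positive.* Add an auxiliary bath that is not coupled to the impurity,

$$
\tilde H=\int_\lambda^1d\omega\,\omega\,\big(\tilde b_\omega-\kappa/\sqrt\omega\big)^\dagger\big(\tilde b_\omega-\kappa/\sqrt\omega\big),
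$$

and let $\tilde\Omega$ be its ground state. This is an operator version of adding a constant to make bond weights positive [16].

The modes $b_\pm=(\tilde b\pm b_c)/\sqrt2$ couple to $(\kappa\pm q)/\sqrt2$. For a history of length $\ell$, their amplitudes in (8) are proportional to $\int_0^\ell e^{-\omega s}(\kappa\pm q)\,ds$. This is nonnegative for every regular history. At low frequency it is at least $\varepsilon\ell-C\omega\ell^2$, and at higher frequency $\kappa>|q|$.

Hence $T=e^{-\ell(G_\lambda+\tilde H)}$ has nonnegative entries in the occupation basis of $b_+,b_-,b_s$, up to an operator of norm $O(\lambda^{10})$.

*Step 2: sign changes are rare.* In this basis write $\hat w=w\otimes\tilde\Omega=u_+-u_-$, where $u_\pm\ge0$ have disjoint supports. Since $\|T\|\le1$,

$$
4\langle u_+,Tu_-\rangle=\langle|\hat w|,T|\hat w|\rangle-\langle\hat w,T\hat w\rangle\le1-e^{-\rho\lambda\ell}\le\lambda\ell .
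$$

Let $\hat P$ project on states with no bosons below a fixed small $\mu_0$. It is diagonal in this basis. So $v=\hat P\hat w$ has positive and negative parts $v_\pm=\hat Pu_\pm$, and

$$
\langle v_+,Tv_-\rangle\le\lambda\ell . \tag{19}
$$

*Step 3: the projected vector is not small.* We have $\|\hat P\tilde\Omega\|^2\ge e^{-\Lambda}$. Lemma 2 and Eq. (15) then give

$$
\|v\|^2\ge\lambda^{\theta_*+k^2+O(\varepsilon)} . \tag{20}
$$

They also show that $v$ has mean energy below $\mu_0/2$ for $\hat G$, the sum of $G_{\mu_0}$ and the part of $\tilde H$ above $\mu_0$.

For small $\lambda$, the operator $\hat G$ does not depend on $\lambda$, and its off-diagonal entries are nonpositive. It connects all configurations in the sector. By Lemma 3 and the Perron–Frobenius theorem, it has a simple, isolated, strictly positive ground state $\Phi$ in that sector, with energy below $\mu_0/2$.

*Step 4: the contradiction.* Choose $w$ so that $\langle\Phi,v\rangle=0$. Equation (16) then gives

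$$
\langle\Phi,v_+\rangle=\langle\Phi,v_-\rangle\ge\|v\|/C .
$$

Entry by entry, $\hat PT\hat P\ge e^{-C\mu_0\ell}e^{-\ell\hat G}$. To see this, note that the soft spin modes only add nonnegative terms. The soft charge modes multiply each history by a positive scalar, which is at least $e^{-C\mu_0\ell}$ because their kernel $W$ is positive definite.

As $\ell\to\infty$, the ground state $\Phi$ dominates $e^{-\ell\hat G}$. Therefore

$$
\langle v_+,Tv_-\rangle\ge C^{-1}e^{-C\mu_0\ell}\|v\|^2 ,
$$

where the constant in the exponent is independent of $\mu_0$. Choose $\varepsilon$ first, and then $\mu_0$ so small that $e^{-C\mu_0\ell}\ge\lambda^\varepsilon$. Equations (19) and (20) give

$$
\lambda\ell\ge\lambda^{\theta_*+k^2+O(\varepsilon)} .
$$

This is impossible for small $\varepsilon$ and $\lambda$, because $\theta_*<\frac12$ and $k^2<\frac12$. ∎

The threshold $\eta=2$ is that of the Thouless argument [10], here obtained without correlation inequalities.

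**Lemma 6.** *Let $m=0$ and $0<\eta<2$. For small $\mu$, each sector of $G_\mu$ has a ground state with energy $(k^2+o(1))\mu$. The valences of these two states are $n_++o(1)$ and $n_-+o(1)$. Let $\hat n$ equal the corresponding value $n_+$ or $n_-$ on each sector. For every $\phi>0$ there is $C_\phi$ such that, for all small $\mu$,*

$$
\pm(n-\hat n)\le\phi+C_\phi K_\mu/\mu . \tag{21}
$$

*Proof.* Take a unit vector $u$ whose energy for $H-\mu^2q$ is within $\mu^4$ of the minimum. Concavity of the ground-state energy gives $\langle q\rangle\ge k-o(1)$ and $\langle H-E\rangle=o(\mu)$. By (12) and (13), $\langle G_\mu\rangle\le(k^2+o(1))\mu$.

Put $Y=1+G_\mu/\mu$. By (11) and (10), the operators

$$
D_1=G_\mu/\mu-2kq+k^2,\qquad D_2=k-q+\phi_cY
$$

are nonnegative. Both are bounded by $CY$ and have expectation $o(1)$ in $u$. Hence $\|Y^{-1/2}D_iu\|=o(1)$. Since

$$
G_\mu/\mu-k^2=D_1-2kD_2+2k\phi_cY ,
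$$

the vector $u$ lies, up to $o(1)$, in the spectral subspace where $G_\mu/\mu=k^2+o(1)$.

Fix $\rho$ with $k^2<\rho<\frac12$. By Lemma 5, this subspace contains at most one level of each parity. The operator $q$ conserves parity, and its expectation in each such level is at most $k+o(1)$. So one of the levels has $\langle q\rangle=k+o(1)$. Reversing the sign of $q$ gives a level with $\langle q\rangle=-k+o(1)$, necessarily of the other parity.

Let $P^\perp$ project off these two levels. Equation (13) and Lemma 5 give $P^\perp\le CK_\mu/\mu+o(1)$. On the two levels $n-\hat n=o(1)$. The Cauchy–Schwarz inequality then gives $\pm(n-\hat n)\le\phi/2+o(1)+CP^\perp/\phi$, which proves (21). ∎

## IV. CORRELATION FUNCTIONS AND PHYSICAL IMPLICATIONS

We first compare the theorem with the earlier calculations. At $\delta=\pi$ the spin bath is absent. The hypothesis $m=0$, which serves only to remove spin modes, is then unnecessary. For $\epsilon_\alpha=0$ and $g<2$, the odd level has valence $1$, and the even level has valence $\frac12$ by symmetry. At their crossing,

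$$
\eta=\frac g4=\frac14\Big(1-\frac{\delta'}{\pi}\Big)^2 ,
$$

where $\delta'$ is the phase shift in the resonant level model of LSY.

At $\delta'=0$ this is the known value $\frac14$ [4]. Away from that point it agrees with the displaced-charge rule [7]. It differs from the expression $\frac14+(\delta_1/\pi)^2$ of LSY, in which $\delta_1\simeq\delta'$, since the true correction is of first order.

We now prove the theorem for arbitrary $\delta$.

### Lower bound

Assume that $m=0$ and $\eta<2$. Assume also that each sector of $G_\lambda$ has a ground state $\Psi_\pm$ with energy at most $(k^2+o(1))\lambda$. This holds at every point of type (ii) with $\eta<2$, by Lemma 6. By (13), it also holds at the point $J_c$ of Lemma 4.

Put $\lambda=1/\tau$. We use three operations on the sum over histories between two chain states.

1. We may drop spin-bath couplings, or insert a projector diagonal in the impurity states and spin occupations. This only discards nonnegative terms.
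2. We may freeze the charge modes below $\mu$ for a time of at most $2/\mu$. Every history has $|\xi|\le\sqrt{g_c/\omega}$, so by (8) each weight changes by a factor bounded above and below.
3. We may insert the vacuum projector of the charge modes above $\lambda$ between two regular pieces. This removes $\int_\lambda^1\xi\xi'\,d\omega$ from the exponent. By (17), each weight changes by a factor between $e^{-\Lambda}$ and $e^{\Lambda}$.

Let $\chi$ project on $H_{0s}\le\lambda$, where $H_{0s}$ contains the spin modes below $\lambda$. Let $Z_i$ be $\chi$ times the projector on the impurity state $i$ with no bosons above $\lambda$. We claim that

$$
\|Z_\alpha\Psi\|^2+\|Z_\beta\Psi\|^2\ge\lambda^{k^2+O(\varepsilon)} . \tag{22}
$$

Here $\Psi$ is either $\Psi_L$ with $L$ large, or one of the states $\Psi_\pm$. The latter are limits of chains generated by $G_\lambda$.

In each case $\langle\Psi,\chi(1-2K_\lambda/\lambda)\Psi\rangle\ge1/C$. For $\Psi_L$ this follows from (12), and for $\Psi_\pm$ from $k^2<\frac12$. Apply Lemma 2 to the spin bath alone, with $\mu_0$ so small that $\theta\le\varepsilon$. Then apply (13) at the scale $\mu_0$. The nonnegative vector $v=P_{\mu_0}\chi\Psi$ satisfies

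$$
\langle v,(\rho-G_{\mu_0}/\mu_0)v\rangle\ge\lambda^\varepsilon/C
$$

for some $\rho<1$, again because $\frac12+k^2<1$.

Let $\Omega_i$ denote the impurity state $i$ times the vacuum of the modes retained in the cutoff Hamiltonian. Use Lemma 3 with $\Phi=e^{-G_{\mu_0}}(\Omega_\alpha+\Omega_\beta)$, at each fixed value of the softer variables. This gives

$$
\sum_{i=\alpha,\beta}\big\|\langle\Omega_i|e^{-G_{\mu_0}}|v\rangle\big\|^2\ge\lambda^\varepsilon/C .
$$

By operations 1 and 2, the left side is at most $C$ times a probability in the chain that is longer by one unit of time. It is the probability that the impurity is occupied, that $\chi=1$, and that there is no spin boson above $\lambda$. Operation 3 now proves (22).

Choose $i$ with the larger weight in (22), and let $|\bar\imath\rangle=S|i\rangle$. In (5), apply operations 1 and 3 at the two insertions of $S$. Between the insertions, drop the spin couplings below $\lambda$ and freeze the charge modes below $\lambda$. The direct interaction of the two outer chains through modes above $\lambda$ is bounded, since $\int_\lambda^1e^{-\omega\tau}d\omega/\omega\le C$. We obtain

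$$
\langle\Psi_L,Se^{-\tau(H-E)}S\Psi_L\rangle\ge C^{-1}e^{-2\Lambda}\,\|Z_i\Psi_L\|^2\,\langle\Omega_{\bar\imath},e^{-\tau G_\lambda}\Omega_{\bar\imath}\rangle-O(\lambda^{10}).
$$

The last matrix element is at least $e^{-1/2}\|Z_{\bar\imath}\Psi_p\|^2$, where $p$ is the parity of $\bar\imath$. Equations (18) and (22) give $M(\tau)\ge\lambda^{4k^2+O(\varepsilon)}$. Since $4k^2=\eta$ and $\varepsilon$ is arbitrary, the lower bound in (6) follows.

This also proves part (a). If $m>0$ for some $J$, we are in case (i). Otherwise take $J_c$ from Lemma 4. There either $\Delta>0$, which is case (ii), or the lower bound with $\eta=0$ gives case (iii).

### Upper bound

**Lemma 7.** *Let $\hat n$ take constant values $\nu_\pm\in[0,1]$ on the sectors of $K_\mu$, and put $\eta'=g_c(\nu_+-\nu_-)^2$. For every $R\ge2$ there is $\phi_R>0$ with the following property. If $\lambda\le\mu$ and*

$$
\pm(n-\hat n)\le\phi_R(1+K_\mu/\lambda),\qquad \phi_s(\mu)^{1/3}\mu\le\phi_R\lambda , \tag{23}
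$$

*then*

$$
f(\lambda/R)\le C\,R^{-\min(\eta',1)/2}\,(\ln R)\,f(\lambda), \tag{24}
$$

*where $C$ depends only on $g_c$.*

*Proof.* Put $\hat q=\sqrt{g_c}(\hat n-\nu)$. In each sector, shift the charge modes below $\lambda$ by $\hat q/\sqrt\omega$. Then

$$
K_\mu=G^*+H_0^*-(q-\hat q)X^*,\qquad G^*=G_{\lambda,\mu}-\lambda(2\hat qq-\hat q^2)\ge0 .
$$

Here $H_0^*$ and $X^*$ are the shifted versions of $H_{0c}$ and $X_c$. The operator $G^*$ is the expectation of $K_\mu$ in the shifted vacuum, so it inherits the first bound in (23). Apply Lemma 1 with $k_0=0$, first to the spin modes and then to the shifted charge modes. For $\phi_R$ small enough,

$$
G^*+H_0^*\le4(H-E)+\lambda/R . \tag{25}
$$

Since $G_{\lambda,\mu}\le G^*+C\lambda$, Eq. (10) gives

$$
S=Y^{1/2}\Sigma Y^{1/2},\qquad Y=1+G^*/\lambda,\qquad\|\Sigma\|\le Cf(\lambda).
$$

The operator $\Sigma$ reverses the parity and does not act on the soft modes.

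Normalize $u$ by $\langle u,[1+R(H-E)/\lambda]u\rangle=1$. By (25), $\|(Y^{1/2}-1)u\|\le CR^{-1/2}$. Writing $u_\pm$ for the parity components of $u$, we get

$$
\langle u,Su\rangle=2\,{\rm Re}\langle u_+,\Sigma u_-\rangle+O\big(R^{-1/2}f(\lambda)\big).
$$

Split $u_\pm$ into dyadic spectral components of $H_0^*$, with upper energies $2^j\lambda/R$ for $j\ge0$. By (25), the $j$th component has norm at most $C2^{-j/2}$.

A state with $H_0^*\le x<\lambda$ is exactly in the shifted vacuum for all modes between $x$ and $\lambda$. The two shifted vacua of those modes have overlap $(x/\lambda)^{\eta'/2}$. Therefore

$$
|\langle u_+,\Sigma u_-\rangle|\le Cf(\lambda)\sum_{i,j\ge0}2^{-(i+j)/2}\min\big\{1,2^{\max(i,j)}/R\big\}^{\eta'/2}.
$$

Performing the sum gives (24). ∎

At a point of type (ii) with $\eta<2$, Lemma 6 and $m=0$ supply (23) for every $R$ and all small $\lambda$. One takes $\mu$ to be a large fixed multiple of $\lambda$. Iterating (24), and then letting $R\to\infty$, gives

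$$
f(\lambda)\le\lambda^{\min(\eta,1)/2-o(1)} .
$$

Since $(1+x)e^{-x}\le1$ for $x\ge0$, Eq. (10) implies $M(\tau)\le f(1/\tau)^2$. This proves the upper bound in (6).

For $\eta\le1$, and also in case (iii), the same inequality and the lower bound on $M$ give $f(\lambda)=\lambda^{\eta/2+o(1)}$. The variational definition of $f$ says that

$$
E-E(h)=\lambda\qquad\text{at}\qquad h=\lambda/f(\lambda).
$$

Thus $E-E(h)=h^{2/(2-\eta)+o(1)}$. Concavity of $E(h)$ gives (7), and part (b) is proved.

### Occurrence of the valence jump

To prove part (c), let $J$ vary so that $\epsilon_\beta$ runs over $[-B_0,B_0]$, with $B_0=\sqrt2\,t+g_s+1$. Take $\epsilon_d$ large, so that $\epsilon_\alpha\simeq2\epsilon_d$. Then

$$
n_\alpha\le(H-E+C)/\epsilon_\alpha,\qquad f(1)=O(\epsilon_d^{-1/2}),
$$

and the end conditions of Lemma 4 hold.

Let $\hat n_\mu$ be $0$ on the even sector of $K_\mu$ and $1$ on the odd sector. Let $d(\mu)$ be the smallest nonnegative constant in

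$$
\pm(n-\hat n_\mu)\le d(\mu)+4K_\mu/\mu .
$$

Since $n-\hat n_1=n_\alpha$, we have $d(1)=O(1/\epsilon_d)$.

The operators $\hat n_{\mu/4}$ and $\hat n_\mu$ differ only when a spin boson lies between $\mu/4$ and $\mu$. Their difference is therefore bounded by $4H_{0s}/\mu$. Lemma 1 gives $K_\mu+H_{0s}\le2K_{\mu/4}+C\phi_s(\mu)^{1/3}\mu$. Hence

$$
d(\mu/4)\le d(\mu)+C\phi_s(\mu)^{1/3}. \tag{26}
$$

Choose a power $R$ of $4$ for which the factor in (24), with $\eta'=g_c$, is at most $\frac12$. Choose a power $B$ of $4$ with $B\ge4/\phi_R$. For large $\epsilon_d$, Lemma 7 applies with $\lambda=\mu/B$ as long as $d(\mu)\le\phi_R$. The sequence $f(4^{-j})$ then decreases geometrically. So (26) keeps $d$ below

$$
d(1)+Cf(1)^{1/3}=O(\epsilon_d^{-1/6}).
$$

By induction, this bound holds at every scale $4^{-j}$, and $m=0$ on the whole interval.

At the point $J_c$ of Lemma 4, both sectors of $K_\mu$ contain states of energy $o(\mu)$. Their valences are within $O(\epsilon_d^{-1/6})$ of $0$ and $1$. Hence $\Delta\ge1-O(\epsilon_d^{-1/6})$, which completes the proof of the theorem. ∎

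### Susceptibility and experiment

At $J_c$, the ratio $m(h)/h$ diverges in cases (i) and (iii). It also diverges in case (ii) when $\eta<1$. Two simple conditions ensure this without knowledge of $\Delta$.

First, $\Delta\le1$, so $g_c<1$ is sufficient. Second, for $\epsilon_d<0$, a singly occupied trial state gives $(|\epsilon_d|+|J|)(1-n_-)\le\sqrt2\,t+g_s$. Thus **the zero-temperature susceptibility diverges at some $J_c$ whenever**

$$
g_c<1\qquad\text{or}\qquad \epsilon_d<-\sqrt{g_c}\,(\sqrt2\,t+g_s).
$$

The first condition includes the model with no screening and $V_0=0$, for which $g_c=g_s=\frac12$. Neither screening channels nor the unitarity limit is needed, provided the transverse exchange can be tuned.

The data on UCu$_{5-x}$Pd$_x$ discussed by LSY suggest a susceptibility proportional to $T^{-1/3}$ [17]. If temperature scales as $1/\tau$, this corresponds to $\eta=\frac23$ and to $m(h)\sim h^{1/2}$. LSY could reach this value only outside the range of their expansion. It lies inside the range of the present theorem. We do not claim that the alloys are tuned to such a point.

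## V. CONCLUDING REMARKS

The critical point of the extended Anderson model is not a special feature of the unitarity limit. A change of parity forces a critical point at all couplings. When it is a nonmagnetic valence jump with $g_c\Delta^2\le1$, the spin exponent and the critical isotherm are fixed by $g_c\Delta^2$. This holds however strongly the spin bath mixes the two impurity levels.

The additional density interactions considered by Si and Kotliar [13] change the values of $g_c$ and $g_s$ in the gas. We have not used the relation (2) between these couplings, so the theorem covers that gas as well.

The results have the following limits.

- They concern the AY gas at zero temperature, and they determine exponents rather than amplitudes.
- For $1<\eta<2$ the two bounds in (6) do not meet. For $\eta\ge2$ we give no decay law.
- Apart from part (c) and the line $g_s=0$, we have not determined which of the three alternatives occurs.
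- In part (c) the level energy and the exchange exceed the cutoff. That statement should not be transferred quantitatively to the electronic Hamiltonian (1).

Locating the boundary between the valence-jump and local-moment portions of the critical surface remains open.
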